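# The skein trace from deformation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm, Longhi, Park and Shende proved that counting holomorphic curves between a shifted link conormal and a Lagrangian $L\subset T^*M$ defines a map from the HOMFLYPT skein of $M$ to that of $L$. We give a proof without Morse flow graphs, immersed Lagrangians, neck stretching or additional gluing theorems. The crossing relation in $M$ is inherited from the crossing relation in an auxiliary Lagrangian handlebody, where it holds by definition.

## 1. Introduction

Let $M$ be a connected oriented 3-manifold, closed or with cylindrical ends. Its skein $\mathrm{Sk}(M)$ is the $\mathbb Z[a^{\pm1},z^{\pm1}]$-module spanned by framed oriented links, modulo

$$\text{(S1) } K_+-K_-=zK_0,\qquad \text{(S2) } K\sqcup U=\tfrac{a-a^{-1}}{z}K,\qquad \text{(S3) } K^{\rm tw}=aK.$$

Here $U$ is a split zero-framed unknot, and $K^{\rm tw}$ is $K$ with one more framing twist.

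For a Lagrangian $L\subset T^*M$, let $[K]_L$ be the skein-valued count of curves with boundary on $L$ and on the shifted conormal of $K$, going once around each component of the conormal. Section 2 recalls the definition.

**Theorem.** *Let $L\subset T^*M$ be a Lagrangian brane of Maslov class zero, contained in a disc bundle and cylindrical over the ends of $M$. Suppose that outside this disc bundle its 4-chain is $n$ times that of the zero section. Then $K\mapsto[K]_L$ factors through $\mathrm{Sk}(M)|_{a_M=a_L^n}$.*

**Previous work.** This is the main theorem of Ekholm, Longhi, Park and Shende [ELPS, Theorem 1.3]. They prove it for degree $n$ branched covers whose 4-chain is also "standard" over some ball. Their proof (Sections 5, 6, 8 and Appendix A) moves the conormal through a clean self-intersection, finds the flow graphs with corners, and glues them. It then attaches flow graphs of $L$ to the resulting curves, using the convergence and gluing theory of [E, EENS].

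They also sketch a neck-stretching proof, conditional on an isomorphism between $\mathrm{Sk}(M)$ and an all-genus symplectic field theory. Honda, Tian and Yuan [HTY] prove an analogue for braid skein algebras and exact spectral curves. I know of no other proof of the theorem itself.

**What is new.** The proof below uses the general properties of the count, the maximum principle, monotonicity of area, and one-variable complex analysis. It never examines a curve near $L$. In particular, it needs neither the branched cover hypothesis nor the "standard" hypothesis.

The idea comes from the curves

$$w^2=2\cosh\zeta+c,\qquad 0\le\operatorname{Im}\zeta\le\pi,\quad -2\le c\le2 .$$

They have boundary on a zero section and on a shifted conormal. At $c=-2$ there is a node on the first Lagrangian, and at $c=2$ there is a node on the second. So a crossing change in $M$ can be traded for a crossing change in the other Lagrangian. We close this picture up along a given link and compare two unbranched configurations by deformation invariance. The branched curves never have to be counted.

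Viewing curves as branched covers of a strip is familiar from [Li, HTY], and such covers model boundary nodes in [P]. Section 3 uses Gromov's graph trick [G]. Section 6 adapts the conifold transition argument of [ES1], with monotonicity in place of stretching.

## 2. The count

Write $\omega=dq\wedge dp$ and $D_r=\{|p|<r\}$. Choose the norm so that $L\subset D_1$ and the hypothesis on 4-chains holds outside $D_1$. Fix a spin structure on $M$.

As in [ELPS, §7], the data at infinity are assumed to ensure Gromov compactness. We take almost complex structures to be cylindrical at fibre infinity. Skeins are graded by first homology and completed as in [ELPS]. We prove all identities degree by degree.

### 2.1. Foundations

A *counting problem* consists of:

- an open set $X\subset T^*M$ with a compatible $J$, standard near the Lagrangians;
- disjoint Maslov zero branes $\Lambda$ and $L$, closed in $X$;
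- classes $\beta\in H_1(\Lambda)$ and $\gamma\in H_1(L)$.

Its *curves* are the possibly disconnected stable maps with these boundary classes and no constant connected component. They are required to stay in a compact subset of $X$.

On $\Lambda$ we use the skein at $a=1$, so $\Lambda$ needs only an orientation and a spin structure. The brane $L$ also has a framing vector field, a 4-chain $\Xi_L$ with boundary $2L$, and a 2-chain $b\subset\Lambda\cup L$ bounding the intersection of the interior of $\Xi_L$ with $\Lambda\cup L$. The count is

$$Z=\sum_u \mathrm{wt}(u)\,z^{-\chi(u)}\,a^{\,u\cdot\Xi_L+\partial u\cdot b}\,[\partial_\Lambda u]\otimes[\partial_Lu].$$

The sum is over the solutions without zero-area components of a small perturbation of the Cauchy–Riemann equation [ES1, ES2]. See [P] for orientation conventions. We use three properties.

**(F1) Invariance** [ES1, Theorem 6.3; ES2, Corollary 10.2]. The count is constant in a smooth family of counting problems whose curves stay in a compact set.

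**(F2) Locality.** Only maps arbitrarily close to the unperturbed curves contribute, so $Z$ depends only on the data near these curves. If the set of curves of a problem is the disjoint union of those of two problems, with the same data near them, the counts add. If $X=X_1\sqcup X_2$ with $\Lambda\subset X_1$ and $L\subset X_2$, the counts multiply. If all curves are regular and embedded after deleting constant components, no perturbation is needed.

**(F3) Framings and signs** [ES1, §2 and Appendix A]. Consider an embedded surface, holomorphic along its boundary, whose interior misses the Lagrangians. The *corrected framing* of its boundary is the vector field framing plus $u\cdot\Xi+\partial u\cdot b$. It is invariant under deformations of such a surface and of the brane data. Changing the spin structure on $\Lambda$ by a class $s$ multiplies $Z$ by $(-1)^{s(\beta)}$.

These properties belong to the foundations of the count. They are also used in [ELPS], and we do not reprove them. Property (F2) is a feature of the construction in [ES2] rather than a numbered theorem; compare [ES3, Lemma 2.5].

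We also need a cancellation rule. Suppose $\Lambda$ is a regular neighbourhood of a nonempty link $\ell$, or of $\ell$ with one arc attached. Then

$$\ell\otimes T=0\ \Longrightarrow\ T=0. \tag{1}$$

To see this, embed $\Lambda$ in $\mathbb R^3$ so that $\ell$ becomes a chain of unknots. The empty link does not occur in degree $[\ell]\ne0$. So the Conway polynomial is a linear functional $\nabla$ on that degree of the $a=1$ skein (compare [SZ]). Its value $\nabla(\ell)=\pm z^k$ is a unit.

### 2.2. The definition, and relation (S3)

Fix a vector field $\xi$ on $M$ with transverse zeros. The 4-chain $\Xi_M$ is the union of the lines spanned by the dual covectors, oriented to have boundary $2M$. Our hypothesis is that $\Xi_L=n\Xi_M$ outside $D_1$.

Take oriented tubular coordinates $(t,x)$ around a link $K$, with dual coordinates $(\tau,y)$. The shifted conormal is

$$N_K^\delta=\{\tau=\delta,\ x=0\},$$

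oriented by $dt\wedge dy_1\wedge dy_2$. The *basic annuli* $\{0\le\tau\le\delta,\ x=y=0\}$ join $K$ to the core $\ell$ of $N_K^\delta$.

Choose the spin structure on $N_K^\delta$ so that these annuli count with sign $+1$. Choose $b_K\subset N_K^\delta$ bounding $\Xi_M\cap N_K^\delta$ so that their corrected framing is the given framing of $K$. If $K$ is framed by $\xi$, this is the normalization $\ell\cdot b_K=0$ of [ELPS, §7.4].

For large $\delta$, count curves on $N_K^\delta\sqcup L$ with $\beta=[\ell]$, using the chain $nb_K$ on the conormal. Then $[K]_L$ is defined by

$$Z=\ell\otimes[K]_L .$$

Lemma 3 confirms that $Z$ has this form.

By (F1) and (F3), $[K]_L$ is a framed isotopy invariant. It is also unchanged when we deform $\Xi_M$, deforming $\Xi_L$ with it away from $L$.

Adding a fibre disc to $b_K$ raises the framing by one. Every counted boundary meets this disc algebraically once, so every term of $Z$ is multiplied by $a^n$. Thus

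$$[K^{\rm tw}]_L=a^n[K]_L. \tag{2}$$

### 2.3. Scaling, and two estimates

Fix $\gamma\in H_1(L)$. Fibre scaling is conformally symplectic. So we may compute $[K]_L$ with any fixed shift $\delta$, provided we replace $L$ by $\lambda L$ with $\lambda$ small.

Fix compact sets $M_0\subset\operatorname{int}M_1\subset M$. All constructions take place over the interior of $M_0$. Given a compatible $J$, we use structures $J_\lambda$ that equal $J$ outside $D_\lambda$ over a neighbourhood of $M_1$. Near $\lambda L$ and over the ends of $M$ we keep the rescaled original data.

A *$\lambda$-curve* is a $J_\lambda$-curve on $\Lambda\sqcup\lambda L$ in the classes $(\beta,\gamma)$. Its area is

$$E(\beta)+O(\lambda),\qquad E(\beta)=-\textstyle\int_\beta p\,dq .$$

A point over $M_0$ is *high* if $|p|>\lambda$. When making estimates we discard constant components.

**(M) Monotonicity** [Si]. Given $\eta,r>0$, there is $\hbar>0$ with the following property for all small $\lambda$. A $\lambda$-curve through a point over $M_1$ with $|p|\ge\eta$ has area at least $\hbar$ within distance $r$ of that point.

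We use the boundary version of (M) only for the conormals $N^\delta_K$ of a fixed link. There it is uniform as $\delta\to0$.

**(B) Barrier.** There are $c,\eta_0>0$, depending only on $J$, such that the following holds for $\eta<\eta_0$. Suppose a $\lambda$-curve has a high point $(q_0,p_0)$ with $|p_0|\le\eta$. Then it has a point $(q,p)$ with $d(q,q_0)\le c\eta$ and $|p|\le\eta$ which either lies on $\Lambda$ or has $|p|=\eta$.

*Proof.* The zero section is totally real, so $|p|^2$ is strictly plurisubharmonic near it. For large $c$, the same holds for $\phi=|p|^2-c^{-2}d(q,q_0)^2$ near $(q_0,0)$.

Consider the part of the curve where $\lambda\le|p|\le\eta$ and $d(q,q_0)\le c\eta$. The maximum of $\phi$ there exceeds $\lambda^2$. But $\phi\le\lambda^2$ where $|p|=\lambda$ or $d=c\eta$. So the maximum is attained on $\Lambda$ or at $|p|=\eta$. ∎

Both estimates are uniform in compact families of $J$.

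## 3. A model for a crossing

Write $\zeta=t+i\tau$ and $W=x+iy\in\mathbb C^2$. Call a function on part of the strip $0\le\tau\le\pi$ *admissible* if it is real on $\tau=0$ and purely imaginary on $\tau=\pi$.

An admissible holomorphic function $h$ extends by reflection, with $h(\zeta+2\pi i)=-h(\zeta)$. It is therefore an odd function of $e^{\zeta/2}$. Hence:

- (i) over an interval in $t$, the maximum of $|h|$ is attained over an endpoint;
- (ii) if $h$ is periodic in $t$, then $h=0$;
- (iii) if $h$ is bounded on a half-strip, then $h=O(e^{-|t|/2})$.

### 3.1. The graph

Let $K_+,K_-,K_0$ be a framed skein triple. Choose oriented coordinates $|t|\le10$, $|x|\le4$ on the box where they differ. Arrange that the strands enter and leave along $x=(\pm2,0)$, oriented by $t$, and that the framing in the box is $\partial_{x_2}$.

Choose a smooth $g$ with values in $[0,2]$, with $g=0$ for $|t|\le8$ and $g=2$ for $|t|\ge9$. Continue the four strands to the origin along $x=(\pm g(t),0)$. This gives two *edges* from the origin to itself, and possibly some circles outside the box. An edge $e$ leaves with a sign $\mu_e$ and returns with a sign $\mu'_e$.

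Let $R$ be large; it is fixed in Lemma 1. Parametrize each edge by $t\in[0,2R]$, so that $t$ is the box coordinate near the start and $t-2R$ is the box coordinate near the end.

Thicken the edges and circles by oriented charts $\iota(t,x)$, $|x|<1$. In the box these are $(t,x)\mapsto(t,x_1\pm g(t),x_2)$. Outside it they are disjoint tubular neighbourhoods in which $\partial_{x_2}$ is the framing. Deform the brane data so that $\xi=\partial_{x_2}$ and $\Xi_M=\mathbb R\,dx_2$ in all these charts.

### 3.2. The complex manifold

For $\theta\in[-1,1]$ put $A=(1,-\theta)$ and $B=(1,\theta)$. Let $\tau$ range over $(-\frac12,\pi+\frac12)$. Let $\rho$ be a smooth function equal to $(1+e^{2(\zeta-R)})^{-1}$ outside the unit disc around the pole $R+i\pi/2$. Set

$$s_e=\rho\,\mu_eAe^{\zeta/2}+(1-\rho)\,\mu'_eBe^{-(\zeta-2R)/2}.$$

This function is admissible, is holomorphic off that disc, and decays exponentially as $t\to\pm\infty$. As $R\to\infty$, we have uniformly

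$$
\begin{aligned}
s_e(\zeta)&=(\mu_eA+o(1))\,e^{\zeta/2}&&(t\le10),\\
s_e(\zeta+2R)&=(\mu_e'B+o(1))\,e^{-\zeta/2}&&(t\ge-10).
\end{aligned}\tag{3}
$$

Let $Y_\theta$ be the union of the following pieces:

- the *centre* $\{|t|<5,\ |W|<20\}$, with holomorphic coordinates $(\zeta,W)$;
- for each edge, the *tube* $\{4<t<2R-4,\ |W-s_e|<1\}$, with holomorphic coordinates $(\zeta,W-s_e)$;
- for each circle, a tube $\{|W|<1\}$, on which we put $s_e=0$.

The ends of the edge tubes are glued to the centre using $W$, $\tau$ and the box coordinate $t$.

We have $\cos\frac\tau2+\sin\frac\tau2>0.7$ and $0.7e^2>\sqrt2$. So for large $R$, (3) gives on the tube of $e$

$$
\mu_e(x_1+y_1)>0\quad(4<t\le10),\qquad \mu'_e(x_1-y_1)>0\quad(-10\le t<-4), \tag{4}
$$

in box coordinates. In particular, the two tubes at each end are disjoint.

### 3.3. Its curves

A *model curve* is a subset of $\overline Y_\theta\cap\{0\le\tau\le\pi\}$ of the following form. Over each circle, and over $5\le t\le2R-5$ in each edge, it is the graph of $s_e+h_e$, with $h_e$ admissible and holomorphic. Over $|t|<7$ it is the graph of an admissible two-valued function $W=P\pm V$, where $P$ and the matrix $Q=VV^{T}$ are holomorphic.

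There are two explicit model curves. Join the edges end to end, either reversing or preserving the sign at the origin. Together with the circles, this gives closed 1-manifolds $\Gamma^\times$ and $\Gamma^=$ respectively.

On the universal cover of each component, sum the translates of the $s_e$, one for each lifted edge. This gives admissible functions $\sigma^\times$ and $\sigma^=$, each differing from $s_e$ over $e$ by a holomorphic function. By (3), their two branches over $|t|\le10$ are, up to $o(1)$,

$$
\begin{aligned}
\sigma^\times&:\ \pm(Ae^{\zeta/2}-Be^{-\zeta/2})=\pm2\left(\sinh\tfrac\zeta2,\,-\theta\cosh\tfrac\zeta2\right),\\
\sigma^=&:\ \pm(Ae^{\zeta/2}+Be^{-\zeta/2})=\pm2\left(\cosh\tfrac\zeta2,\,-\theta\sinh\tfrac\zeta2\right).
\end{aligned}\tag{5}
$$

By (5) and (i), their graphs $C_\theta^\times$ and $C_\theta^=$ lie in $Y_\theta$ for large $R$.

**Lemma 1.** *For $R$ large, all model curves lie in a compact subset of $Y_\theta$, uniformly in $\theta$. For $\theta=\pm1$, the only model curves are $C^\times_\theta$ and $C^=_\theta$, and both are embedded.*

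*Proof.* Take any model curves with $R_k\to\infty$ and $\theta_k\to\theta$. By reflection and Montel's theorem, a subsequence converges in box coordinates to an admissible two-valued function $P\pm V$ on the whole strip.

By (3) and (iii), its branches are $\pm Ae^{\zeta/2}+O(e^{-t/2})$ as $t\to+\infty$, and $\pm Be^{-\zeta/2}+O(e^{t/2})$ as $t\to-\infty$. So $P=0$ by (i). The matrix $Q$ is real on both edges of the strip. Reflection and Liouville's theorem give

$$Q=AA^Te^{\zeta}+BB^Te^{-\zeta}+\text{constant}.$$

Suppose $\theta\ne0$, and write $V=v_1A+v_2B$. Then

$$v_1^2=e^\zeta+c_1,\qquad v_2^2=e^{-\zeta}+c_2,\qquad v_1v_2=c_3 .$$

The identity $(e^\zeta+c_1)(e^{-\zeta}+c_2)=c_3^2$ forces $c_1=c_2=0$ and $c_3=\pm1$. So the limit is one of the two curves in (5).

Suppose $\theta=0$, and write $V=(w_1,w_2)$. The constant $w_2^2$ is nonnegative on $\tau=0$ and nonpositive on $\tau=\pi$, so $w_2=0$. Also $w_1^2=2\cosh\zeta+c$. The same sign conditions at $\zeta=0$ and $\zeta=i\pi$ give $-2\le c\le2$.

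In both cases the limit satisfies $|W|\le2\sqrt2\cosh\frac52<18$ for $|t|\le5$, and $|h_e|\le3e^{-5/2}<\frac14$ at $|t|=5$. Hence, for large $R$, every model curve has $|W|\le19$ in the centre. By (i), it also has $|h_e|\le\frac12$ along the edges. On the circles $h_e=0$ by (ii). This proves the first claim.

For $\theta=\pm1$, the limiting $V$ never vanishes. So for large $R$, every model curve has two disjoint single-valued branches over the centre. It is then a graph over $\Gamma^\times\times[0,\pi]$ or $\Gamma^=\times[0,\pi]$. Its difference from the corresponding $\sigma$ vanishes by (ii). ∎

Fix such an $R$. In the holomorphic coordinates $(\zeta,W-\sigma)$, each of $C_\theta^\times,C^=_\theta$ is a union of basic annuli. Their normal Cauchy–Riemann operator has index zero and is injective by (ii). So, as maps from annuli, they are regular for every $\theta$.

### 3.4. Embedding the model

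Put $\nu=(\partial_t+i\partial_\tau)s_e$ on the tubes and $\nu=0$ on the centre. It vanishes near $\tau=0$ and $\tau=\pi$. Let $\omega_0=dx\wedge dy$ and $f=\omega_0(\nu,W)$. For small $\varepsilon>0$, define $\Psi:Y_\theta\to T^*M$ by

$$\Psi(\zeta,W)=\iota_*\big(t,\ \varepsilon x;\ \tau-\varepsilon^2f,\ \varepsilon y\big), \tag{6}$$

where $\iota_*$ is the cotangent lift.

This map is an embedding on each piece. If points $W^+,W^-$ in the two tubes at one end had the same image, then $\varepsilon(W^+-W^-)=(-2g(t),0)$. This contradicts (4). So $\Psi$ is an embedding, and it extends slightly past the closure.

We have

$$\Psi^*\omega=dt\wedge(d\tau-\varepsilon^2df)+\varepsilon^2\omega_0 .$$

The complex structure of $Y_\theta$ sends $\partial_t+\nu$ to $\partial_\tau$. These two vectors are symplectically orthogonal to the fibres $\mathbb C^2$, and they pair to $1-\varepsilon^2\partial_\tau f>0$. So the complex structure is compatible with $\omega$. Identify $Y_\theta$ with its image, and extend its complex structure to a compatible $J$ on $T^*M$, smoothly in $\theta$.

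In $Y_\theta$ we have two Lagrangians,

$$H=M\cap Y_\theta=\{\tau=0,\ y=0\},\qquad \Lambda=\{\tau=\pi,\ x=0\}.$$

Each is an open handlebody together with some solid tori, and each moves by an isotopy as $\theta$ varies. Locally $\Lambda$ is a shifted conormal, so its Maslov class vanishes. It misses $\Xi_M$, so we take $b=0$ on it. Orient it by $dt\wedge dy_1\wedge dy_2$ and choose any spin structure.

Setting $\tau=0$ and $\tau=\pi$ in (5) gives the boundaries at $\theta=\pm1$:

| curve | boundary in $M$ | boundary in $\Lambda$ |
|---|---|---|
| $C^\times_{\pm1}$ | $K_\pm$ | $\ell_0$ |
| $C^=_{\pm1}$ | $K_0$ | $\ell_\pm$ |

Here $\ell_+,\ell_-,\ell_0$ form a skein triple in $\Lambda$, because replacing $t$ by $t+i\pi$ interchanges $\sinh\frac t2$ and $\cosh\frac t2$ up to a factor $i$. Moreover, $\Lambda$ is a regular neighbourhood of $\ell_0$ with one arc attached. Put $\beta=[\ell_0]$.

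## 4. Localization

We also need *thin models*. A thin model is an embedding into $T^*M$, extending past the closure, of

$$Y=\{(\zeta,w): t\in\Gamma,\ \tau\in I,\ |w|<\alpha\}.$$

Here $\Gamma$ is a union of circles, $w\in\mathbb C^2$, and $I\supset[0,\pi]$ is an open interval. We require that:

- the coordinates are $J$-holomorphic;
- $M\cap Y=\{\tau=0,\operatorname{Im}w=0\}$;
- $\Lambda=\{\tau=\pi,\operatorname{Re}w=0\}$ is locally a shifted conormal.

Its model curves are the admissible holomorphic graphs. By (ii), the only one is $w=0$. Let $\beta$ be its boundary class in $\Lambda$.

For a model $Y$ of either kind, define the *fence* $F_\lambda=\partial Y\setminus D_{2\lambda}$.

**Lemma 2.** *Let $\lambda_k\to0$, and let $u_k$ be $\lambda_k$-curves missing $F_{\lambda_k}$. After passing to a subsequence, there is a model curve $C$ such that $\partial_\Lambda u_k\to\partial_\Lambda C$ and every neighbourhood of $C$ eventually contains all high points of $u_k$. The model may also vary with $k$ in a compact family.*

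*Proof.* Write $w$ for the holomorphic fibre coordinate. In $Y_\theta$ we use $w=W$ over $|t|<7$, and $w=W-s_e$ over the circles and over $5<t<2R-5$. On $Y$, the function $|p|$ is comparable to $|\tau|+|\operatorname{Im}w|$.

*Step 1: estimates.* The part of $u_k$ in $Y\setminus D_{2\lambda_k}$ is compact, because $u_k$ misses the fence. Its boundary lies on $\Lambda$ or on $|p|=2\lambda_k$. The maximum principle gives $-O(\lambda_k)\le\tau\le\pi$.

Over $|t-t_0|\le\frac12$, consider the subharmonic function

$$|\operatorname{Im}w|-c\big((t-t_0)^2+\tau(2\pi-\tau)\big).$$

Since $w$ is bounded, for a large fixed $c$ this function is at most $O(\lambda_k)$ on the boundary. Hence it is at most $O(\lambda_k)$ everywhere. Taking $t=t_0$ gives

$$|\operatorname{Im}w|\le2\pi c\,\tau+O(\lambda_k). \tag{7}$$

*Step 2: the limit.* Over $c'\lambda_k<\tau\le\pi$, for a large fixed $c'$, the projection $\zeta$ is proper and holomorphic on this part of $u_k$. No component lies in a fibre, since $i\mathbb R^2\subset\mathbb C^2$ bounds no nonconstant curve.

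So $\zeta$ is a branched cover. Its degree is determined by $\beta$: it is two over the centre and one over each tube. Taking symmetric functions gives bounded holomorphic functions $h_e,P,Q$ as in §3.3, or a single function $w$ for a thin model.

Reflect across $\tau=\pi$ and apply Montel's theorem. A subsequence converges locally uniformly on $0<\tau\le\pi$. By (7) and the reflection principle, the limit extends to $\tau=0$ with real values. It is therefore a model curve $C$.

*Step 3: the remaining points.* By Stokes' theorem, $C$ has area $E(\beta)$. This is also the limit of the total areas of the $u_k$. So the area of $u_k$ outside any neighbourhood of $C$ tends to zero.

By (M), for each $\eta>0$, the points of $u_k$ over $M_1$ with $|p|\ge\eta$ converge to $C$. By (B), for small $\eta$ every other high point is within $O(\eta)$ of such a point. Let $\eta\to0$. ∎

All model curves lie in a compact subset of $Y$. So for small $\lambda$, the $\lambda$-curves missing the fence miss a fixed neighbourhood of it. Thus $X=T^*M\setminus F_\lambda$ defines a counting problem. Call its count $Z(Y)$. By (F1),

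$$\text{for small }\lambda,\ Z(Y)\text{ is constant along a given path of models.} \tag{8}$$

We use only finitely many paths, so one $\lambda$ works for all of them.

For a link $K$ with tubular coordinates, set

$$Y_K^\delta=\{|x+iy|<\alpha,\ -\alpha<\tau<\delta+\alpha\}.$$

This is a thin model with $\zeta=\pi(t+i\tau)/\delta$. Give it the brane data restricted from $N_K^\delta$.

**Lemma 3.** *For small $\lambda$, the count $Z(Y_K^\pi)$ equals the full count of §2.2 in degree $\gamma$. That count has the form $\ell\otimes[K]_L$. For the zero section, $[K]_M=[K]$.*

*Proof.* Take $J$ flat on $Y_K^\pi$, and fix $\eta\ll\alpha$. A $\lambda$-curve for the whole conormal $N_K^\delta$ has area $O(\delta)+O(\lambda)$. Fix $\delta$ so small that, for small $\lambda$, (M) forces $|p|<\eta$ on these curves over $M_1$.

By (B), every high point is within $O(\eta)$ of $N_K^\delta\cap D_\eta$, and hence of $K$. So it lies in $Y_K^\delta$. The full problem therefore has the same curves as the problem for $Y_K^\delta$. Now apply (F2) and (8).

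By Step 2 above, each curve meets the conormal in a single graph over $\ell$. The boundary of a nearby perturbed curve differs from such a graph only by isotopy and by local $(1,1)$-tangles where constant components attach. These tangles are scalars in the skein. So the count has the stated form.

For $L=M$, take $J_\lambda=J$. Lemma 2, applied to a constant sequence, shows that the only curve is the union of the basic annuli. It contributes $\ell\otimes[K]$. ∎

## 5. The crossing relation

Let $C$ be one of $C_{\pm1}^\times,C^=_{\pm1}$, and let $\sigma$ be its defining function. A small neighbourhood $Y_C\subset Y_{\pm1}$ of $C$, with $w=W-\sigma$, is a thin model. Let $\kappa(C)=\pm1$ be the sign of $C$ as a regular curve on $\Lambda\sqcup M$.

**Lemma 4.** *In degree $\gamma$ and for small $\lambda$,*
$$Z(Y_C)=\kappa(C)\,[\partial_\Lambda C]\otimes[\partial_MC]_L,$$
*where $\partial_MC$ is framed by $\xi$.*

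*Proof.* We straighten $C$ while keeping $K=\partial_MC$ fixed. For $r\in[0,1]$, use formula (6) along the 1-manifold underlying $C$, with $\iota$ and $\nu$ replaced by

$$\iota_r(t,x)=\iota\big(t,x+r\varepsilon\sigma(t)\big),\qquad \nu_r=(1-r)\nu .$$

Put $w=W-(1-r)\sigma$. The calculation of §3.4 shows that the coordinates $(\zeta,w)$ define a compatible complex structure.

In the original charts $\iota_*$, the curve $w=0$ has $\mathbb C^2$-coordinate

$$\varepsilon\big((1-r)\sigma(t+i\tau)+r\sigma(t)\big).$$

Its momentum dual to $t$ is $\tau(1+O(\varepsilon^2))$.

For each $t$ in the box, the two branches of $\sigma$ lie in opposite open half-spaces, independently of $\tau$. For $|t|>4$ this is (4). For $|t|\le5$, use the half-spaces $\pm\langle A,x+y\rangle>0$. These work by (5), since $A\perp B$ when $\theta=\pm1$.

Half-spaces are convex. So the injectivity argument of §3.4 shows that $w=0$ is embedded for every $r$. Its small neighbourhoods therefore form a path of thin models from $Y_C$ to $Y_K^\pi$.

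The momentum dual to $t$ vanishes on $\Xi_M$. So the Lagrangians $\Lambda$ along this path miss $\Xi_M$, and we keep $b=0$. At $r=1$ this agrees with the normalization $\ell\cdot b_K=0$.

The sign of the regular curve $w=0$ stays equal to $\kappa(C)$. By (F3), passing to the normalizing spin structure at $r=1$ multiplies the count by $\kappa(C)$. Now apply (8) and Lemma 3. ∎

Take $\theta=\pm1$ and $\lambda$ small. By Lemmas 1 and 2, every curve of the problem for $Y_\theta$ is a curve of the problem for $Y_C$, with $C=C_\theta^\times$ or $C=C^=_\theta$. Conversely, Lemma 2 for $Y_C$ shows that its curves miss the fence of $Y_\theta$. No curve belongs to both thin problems, since $\Gamma^\times$ and $\Gamma^=$ have different numbers of components.

The maps $C^\times_\theta$ and $C^=_\theta$ are regular for all $\theta$, so their signs $\kappa^\times$ and $\kappa^=$ do not depend on $\theta$. Additivity, Lemma 4 and the table give

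$$Z(Y_{\pm1})=\kappa^\times\,\ell_0\otimes[K_\pm]_L+\kappa^=\,\ell_\pm\otimes[K_0]_L .$$

These two counts are equal by (8). In the skein of $\Lambda$ we have $\ell_+-\ell_-=z\ell_0$. Subtracting and using (1), we obtain

$$[K_+]_L-[K_-]_L=\kappa\,z\,[K_0]_L,\qquad \kappa=-\kappa^=/\kappa^\times. \tag{9}$$

The sign $\kappa$ does not depend on $L$. To find it, count curves in $X=Y_\theta$ with boundary on $\Lambda\sqcup H$. By the degree argument in Lemma 2, these are model curves. Lemma 1 therefore gives compactness, and shows that at $\theta=\pm1$ they are the two regular embedded curves.

So (F1) gives (9) with $[K]\in\mathrm{Sk}(H)$ in place of $[K]_L$. Comparing with (S1) gives $(1-\kappa)z[K_0]=0$. But $H$ embeds in $\mathbb R^3$, and every link has nonzero HOMFLYPT polynomial. Hence $\kappa=1$, and

$$[K_+]_L-[K_-]_L=z[K_0]_L. \tag{10}$$

## 6. The unknot relation

If $K$ is nonempty, apply (10) at a small kink and use (2). This gives

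$$z[K\sqcup U]_L=(a^n-a^{-n})[K]_L .$$

It remains to treat $K=\emptyset$. Choose a coordinate ball $G\subset M_0$ on which $\Xi_M=\mathbb R\,dq_3$, and use its Euclidean norm. Let $U$ be a horizontal circle of radius $r$ about its centre, parametrized by arclength. Then $|p|\ge1$ on $N_U^1$. So this conormal lies in

$$O=\{q\in G,\ |p|>\tfrac12\},$$

and stays a fixed distance from $\partial O$ as $r\to0$.

Keep $J$ fixed near $\partial O$. A $\lambda$-curve has area $2\pi r+O(\lambda)$. For small $r$ and then small $\lambda$, (M) shows that it misses $\partial O$. It is thus the disjoint union of a curve in $O$ on the conormal and a curve outside $\overline O$ on $\lambda L$. Likewise, all curves on $\lambda L$ alone in degree $\gamma$ miss $\overline O$.

Inside $O$ the chains are $n\Xi_M$ and $nb_U$. By multiplicativity, and applying $\nabla$ to the conormal factor,

$$[U]_L=c(a^n,z)\,[\emptyset]_L,$$

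where the series $c(a,z)$ depends only on the data in $O$.

Place the same data over a ball in $S^3$, taking $r$ small enough for both manifolds. Let $L$ be the zero section there, so $n=1$. Lemma 3 gives $c(a,z)=(a-a^{-1})/z$. Therefore, for the original $L$,

$$[U]_L=\frac{a^n-a^{-n}}{z}\,[\emptyset]_L .$$

Together with (2) and (10), this verifies (S1)–(S3) with $a_M=a_L^n$ and proves the theorem. ∎
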